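\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the $dfg$/$fsg$ decomposition for groups definable in distal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Question}{Question}
\newtheorem*{Claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Kh}{\widehat{\mathbb K}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}

\begin{document}
\maketitle

\begin{abstract}
A definably amenable group definable in an $o$-minimal expansion of a real closed field, or in a $p$-adically closed field, has a definable normal subgroup with definable $f$-generics ($dfg$) whose quotient has finitely satisfiable generics ($fsg$). Pillay and Yao asked in 2016 whether this holds in every distal theory. We show that it does not.

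In a weakly $o$-minimal expansion of the field of real algebraic numbers, we construct a commutative group which is neither $dfg$ nor $fsg$ and whose proper definable subgroups are all finite. We prove that, for dp-minimal expansions of ordered fields with no nontrivial proper definable convex subgroup, the decomposition theorem is equivalent to $o$-minimality. We also show that the decomposition fails for the multiplicative group of a pure distal field, and in a distal theory with definable choice.
\end{abstract}

\section{Introduction}

Much of stable group theory extends to definably amenable groups in $NIP$ theories (see \cite{HPP}, \cite{CS}). A generic type of a stable group is both definable and finitely satisfiable. Outside stability these two properties separate, and they give two classes of definably amenable groups. A definable group $G$ is
\begin{enumerate}
\item[(i)] $fsg$ if there are a global type $q$ on $G$ and a small model $M$ such that all left translates of $q$ are finitely satisfiable in $M$;
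\item[(ii)] $dfg$ if there are a global type $q$ on $G$ and a small model $M$ such that all left translates of $q$ are definable over $M$.
\end{enumerate}
Over $\R$ and $\Q_p$ the $fsg$ groups are the compact ones, while the $dfg$ groups play the role of split solvable groups. A \emph{$dfg$/$fsg$ decomposition} of $G$ is a definable normal $dfg$ subgroup $H$ such that $G/H$ is $fsg$.

By work of Conversano and Pillay \cite{CP}, every definably amenable group in an $o$-minimal expansion of a real closed field has such a decomposition. These theories are distal, and in a distal theory only a realized type can be both definable and finitely satisfiable in a small model. This led to the following problem, which is Question 1.19 of \cite{PY16}.

\begin{Question}\label{Q}
Does every definably amenable group definable in a distal theory have a $dfg$/$fsg$ decomposition?
\end{Question}

The work on this question has concentrated on $p$-adically closed fields. Pillay and Yao described the $dfg$ groups over $\Q_p$ in \cite{PY}. Johnson and Yao \cite{JY} obtained the decomposition for commutative groups, and Pillay, Yao and Zhang \cite{PYZ} obtained it for all definably amenable groups. Zhang \cite{Zh} has since made it uniform in families and in $p$. The general question is left open in \cite{PYZ}, where it is suggested that a proof would have to be tied to definable fields.

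We give a negative answer. It holds even for commutative groups in a weakly $o$-minimal real closed field, and even if series of any finite length are allowed. Let $\R_{alg}$ be the field of real algebraic numbers and let $P=\{x\in\R_{alg}: x<\pi\}$.

\begin{Theorem}\label{T1}
The theory of $(\R_{alg},+,\times,<,P)$, which is weakly $o$-minimal and so distal, defines without parameters an infinite commutative group $G$ with the following properties in the monster model.
\begin{enumerate}
\item[(i)] Every proper definable subgroup of $G$ is finite.
\item[(ii)] For every finite subgroup $F$, the group $G/F$ is neither $dfg$ nor $fsg$.
\item[(iii)] Every type-definable $dfg$ subgroup of $G$ is finite.
\end{enumerate}
In particular, $G$ has no finite series of definable subgroups in which each factor is $dfg$ or $fsg$.
\end{Theorem}

Our second result says that the theorem of Conversano and Pillay characterizes $o$-minimality within a natural class of distal structures. Call an expansion of an ordered field $K$ \emph{non-valuational} if $0$ and $K$ are its only definable convex additive subgroups. Every expansion of an archimedean ordered field is non-valuational.

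\begin{Theorem}\label{T2}
Let $T$ be the theory of a dp-minimal non-valuational expansion of an ordered field. The following are equivalent.
\begin{enumerate}
\item[(i)] Every definably amenable definable group has a $dfg$/$fsg$ decomposition.
\item[(ii)] Every commutative definable group whose universe is a subset of the plane has a $dfg$/$fsg$ decomposition.
\item[(iii)] $T$ is $o$-minimal.
\end{enumerate}
\end{Theorem}

Theorem \ref{T1} has a $p$-adic counterpart. There is also a second source of counterexamples, which shows that it does not help to restrict to algebraic groups over pure fields, or to assume definable choice.

\begin{Theorem}\label{T3}
Each of the following is a group definable in a distal structure which has no $dfg$/$fsg$ decomposition:
\begin{enumerate}
\item[(i)] a certain open subgroup of $\Ga^2$, in a dp-minimal expansion of a $p$-adically closed field;
\item[(ii)] the multiplicative group of the Hahn field $\R((t^\Gamma))$ in the language of rings, where $\Gamma$ is the lexicographic sum $\bigoplus_{i<\omega}\Z$;
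\item[(iii)] the additive group of a certain expansion of a model of Presburger arithmetic with definable choice.
\end{enumerate}
\end{Theorem}

We start from the key lemma of \cite{PY} (Lemma 2.19 there), according to which an open $dfg$ subgroup of a $p$-adic algebraic group has no infinite compact orbit on an algebraic homogeneous space. Its proof pushes a definable $f$-generic type to the compact space, and shows that no such definable type can live there. A related fixed point theorem is proved in \cite{PYZ}. Our observation is that this obstruction needs only a form of total boundedness. In contrast, the construction of $dfg$ subgroups by the method of Peterzil and Steinhorn \cite{PS} takes limits, and so needs completeness. We therefore build groups which are totally bounded but incomplete in one topology, and unbounded in another. For parts (ii) and (iii) of Theorem \ref{T3} we use infinitely many totally bounded quotients, of which a single formula can account for only finitely many.

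The structure in Theorem \ref{T1} is a standard example from \cite{MMS}. The use of a generic lattice to remove definable subgroups goes back to the definably compact examples in \cite{PS}.

The remainder of Section 1 fixes notation and states the results we quote. Section 2.1 sets up the obstructions to $dfg$ and to $fsg$. Section 2.2 treats two-dimensional groups, and proves Theorem \ref{T2} and Theorem \ref{T3}(i). Theorem \ref{T1} is proved in Section 2.3, and the other two parts of Theorem \ref{T3} in Sections 2.4 and 2.5.

\subsection{Notation}

Unless a model is specified, we work in a monster model of a complete theory $T$, and ``definable'' allows arbitrary parameters from it. Quotients are taken in $T^{eq}$, and the general statements about groups apply to interpretable groups as well. Global types are denoted by $q$, and $p$ is a prime. Commutative groups are usually written additively. A general reference is \cite{Guide}.

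\subsection{Distal and dp-minimal theories}

We use the following form of the definition (see Section 1 of \cite{ACGZ}). The theory $T$ is \emph{distal} if, whenever $(a_i)_{i\in\Q}$ is an indiscernible sequence of finite tuples and $(a_i)_{i\neq0}$ is indiscernible over a finite tuple $b$, we have $\tp(a_0/b)=\tp(a_1/b)$. The \emph{Shelah expansion} of a structure is its expansion by all externally definable sets.

\begin{Fact}\label{dp}
\begin{enumerate}
\item[(i)] (\cite{DGL}, \cite{Guide}) Weakly $o$-minimal theories, linear orders, Presburger arithmetic and $p$-adically closed fields are dp-minimal.
\item[(ii)] (\cite{Si13}) Linearly ordered dp-minimal structures are distal, and so are $p$-adically closed fields.
\item[(iii)] (\cite{OU}, \cite{BK}) Dp-minimality and distality pass to the Shelah expansion.
\end{enumerate}
\end{Fact}

\subsection{$dfg$ groups and $fsg$ groups}

Commutative groups are amenable, hence definably amenable. Both $dfg$ and $fsg$ pass to images under definable homomorphisms, by pushing forward the witnessing type. The definition of $dfg$ makes sense for type-definable groups too. If $q$ witnesses that $H$ is $dfg$, then the stabilizer of $q$ has bounded index in $H$, because only boundedly many global types are definable over a given small model.

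\begin{Fact}\label{omin}
(Propositions 2.6, 4.6 and 4.7 of \cite{CP}, with \cite{HPP}; see the introduction of \cite{PYZ}.) Every definably amenable group definable in an $o$-minimal expansion of a real closed field has a $dfg$/$fsg$ decomposition.
\end{Fact}

\subsection{Ordered fields and valued fields}

A \emph{cut} in an ordered field $K$ is a nonempty proper initial segment $D$. It is \emph{Cauchy} if for each $\epsilon>0$ there is $a\in D$ with $a+\epsilon\notin D$. An expansion of $K$ is \emph{definably complete} if every definable cut has a supremum in $K$. Definable completeness and being non-valuational depend only on the theory.

\begin{Rmk}\label{cauchy}
In a non-valuational structure every definable cut $D$ is Cauchy. Indeed, $\{t: D+|t|\sq D\}$ is a proper definable convex subgroup, so it is $0$.
\end{Rmk}

\begin{Fact}\label{fields}
\begin{enumerate}
\item[(i)] (\cite{Sc}) Every ordered field $K$ is dense in an ordered field $\widehat K$ in which each Cauchy cut of $K$ has a supremum. If $K$ is real closed, so is $\widehat K$.
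\item[(ii)] (Theorem 2 of \cite{vdD}) Let $K$ be a proper dense real closed subfield of a real closed field $L$. Every subset of $K^n$ definable in the pair $(L,K)$ is the intersection of $K^n$ with a semialgebraic subset of $L^n$.
\item[(iii)] (Section 3 of \cite{Si11}) A definably complete dp-minimal expansion of a divisible ordered abelian group is $o$-minimal.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{valued}
Let $(K,v)$ be a henselian valued field of residue characteristic $0$.
\begin{enumerate}
\item[(i)] (Main Theorem of \cite{ACGZ}) If the residue field and the ordered value group are distal, then $(K,v)$ is distal.
\item[(ii)] (See \cite{vdD2}.) Every subset of the value group definable in $(K,v)$ is definable, with parameters, in the pure ordered group.
\end{enumerate}
\end{Fact}

\section{Main Results}

\subsection{Obstructions to $dfg$ and to $fsg$}

We first isolate the consequence of compactness that we need.

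\begin{Def}
A commutative interpretable group $C$ is \emph{rigid} if no nonzero element of $C$ fixes, by translation, a global definable type on $C$.
\end{Def}

\begin{Lemma}\label{key}
Let $C$ be rigid. Then every definable homomorphism from a $dfg$ group to $C$ has finite image, and every type-definable $dfg$ subgroup of $C$ is finite.
\end{Lemma}
\begin{proof}
Let $f:H\to C$ be the homomorphism or the inclusion. Let $q$ witness that $H$ is $dfg$, and let $S\leq H$ be its stabilizer. The type $f(q)$ is definable and is fixed by $f(S)$, so $f(S)=0$. As $S$ has bounded index, $f(H)$ is a bounded type-definable set. By compactness it is finite.
\end{proof}

The next criterion makes no completeness assumption.

\begin{Lemma}\label{chain}
Let $C$ be a commutative group interpretable over a model $M$, and let $k<\omega$. Suppose that, in $M$, some definable family consists exactly of the members of a chain of subgroups
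\[
C(M)=C_0\geq C_1\geq C_2\geq\cdots
\]
with $[C_n:C_{n+1}]\leq k$ for all $n<\omega$ and $\bigcap_n C_n=0$. Then $C$ is rigid.
\end{Lemma}
\begin{proof}
The following statements about the family transfer from $M$ to the monster model. Its intersection is $0$. Every nonempty definable subfamily has a largest member. Every member other than $C$ has index at most $k$ in a strictly larger member.

Let $q$ be a global definable type on $C$. The members $D$ such that $q$ contains no coset of $D$ form a definable subfamily. Suppose it is nonempty, and let $D$ be its largest member. Then $D\neq C$, so $D$ has finite index in a strictly larger member $D'$. Now $q$ contains a coset of $D'$, and hence a coset of $D$, a contradiction.

So $q$ contains a coset of every member. An element fixing $q$ therefore lies in every member, and is $0$.
\end{proof}

\begin{Lemma}\label{notfsg}
Let $G$ be a commutative interpretable group. Suppose that every small subset of $G$ lies in a definable set $B\sq G$ with $B-B\neq G$. Then $G$ is not $fsg$. In particular, a nontrivial interpretable ordered abelian group is not $fsg$.
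\end{Lemma}
\begin{proof}
Suppose that all translates of $q$ are finitely satisfiable in a small model $M$ over which $G$ is defined. Take $B\supseteq G(M)$ as in the statement. Every translate of $q$ contains $B$. So for every $g\in G$ the type $q$ contains $B\cap(B-g)$, and hence $g\in B-B$. This is a contradiction. For an ordered group, take $B=[-b,b]$ with $b$ large.
\end{proof}

\subsection{Two-dimensional groups}

Let $\K$ be the monster model of a non-valuational expansion of an ordered field, and suppose that $D$ is a definable cut with no supremum in $\K$. By Remark \ref{cauchy} and Fact \ref{fields}(i), we have $D=\{a\in\K:a<\xi\}$ for some $\xi\in\Kh\setminus\K$. Define
\[
\lambda:\K^2\to\Kh,\qquad \lambda(x,y)=y-\xi x.
\]
This map is $\K$-linear, and it is injective because $\xi\notin\K$. The relation $\lambda(x,y)<a$ is definable in $\K$: it says that $(y-a)/x\in D$ if $x>0$, that $(y-a)/x\notin D$ if $x<0$, and that $y<a$ if $x=0$. Put
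\[
G_\xi=\{u\in\K^2: 0\leq\lambda(u)<1\},\qquad
u\oplus u'=\begin{cases}u+u'&\text{if }\lambda(u+u')<1,\\ u+u'-(0,1)&\text{otherwise.}\end{cases}
\]
This is a commutative definable group, which $\lambda$ embeds in the interval $[0,1)$ of $\Kh$ with addition modulo $1$.

\begin{Prop}\label{plane}
The group $G_\xi$ is rigid, and it has no $dfg$/$fsg$ decomposition.
\end{Prop}
\begin{proof}
Let $q(u)$ be a global definable type on $G_\xi$. The set of $a\in\K$ such that $q$ contains $\lambda(u)\geq a$ is a definable cut. By Remark \ref{cauchy}, for each $\epsilon>0$ in $\K$ the type $q$ contains a set
\[
Y_\epsilon=\{u\in G_\xi: a\leq\lambda(u)<a+\epsilon\}.
\]
If $g$ fixes $q$, there is $u\in Y_\epsilon$ with $g\oplus u\in Y_\epsilon$. Hence $\lambda(g)$ is within $\epsilon$ of $0$ or of $1$. This holds for all $\epsilon$, and $\K$ is dense in $\Kh$, so $\lambda(g)\in\{0,1\}$. Thus $\lambda(g)=0$ and $g=0$.

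By density, the first coordinate is a homomorphism from $G_\xi$ onto $(\K,+)$. A definable $dfg$ subgroup $H$ of $G_\xi$ is finite by Lemma \ref{key}, so it lies in the kernel. Hence $G_\xi/H$ maps definably onto $(\K,+)$, and is not $fsg$ by Lemma \ref{notfsg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
An $o$-minimal ordered field is real closed, so (iii) implies (i) by Fact \ref{omin}. Clearly (i) implies (ii). If (ii) holds, then $T$ is definably complete by Proposition \ref{plane}, and so is $o$-minimal by Fact \ref{fields}(iii).
\end{proof}

\begin{Rmk}
\begin{enumerate}
\item[(i)] Proposition \ref{plane} uses no tameness beyond being non-valuational. So $G_\xi$ has no decomposition in the theory of any expansion of the archimedean structure $(\R_{alg},+,\times,<,P)$.
\item[(ii)] The plane cannot be replaced by the line in Theorem \ref{T2}. A definably amenable $NIP$ group of dp-rank $1$ is $dfg$ or $fsg$, by the proof of Lemma 2.9 of \cite{PY}.
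\end{enumerate}
\end{Rmk}

In the $p$-adic version no reduction modulo $1$ is needed.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $K\prec\Q_p$ be the field of $p$-adic numbers algebraic over $\Q$. Its Shelah expansion is dp-minimal and distal by Fact \ref{dp}. Fix $\xi\in\Q_p\setminus K$. The groups
\[
G_n=\{(x,y)\in K^2: v(y-\xi x)\geq n\},\qquad n<\omega,
\]
form a definable family in this expansion, and $G_0$ is open in $K^2$. We have $[G_n:G_{n+1}]\leq p$, and $\bigcap_nG_n=0$ because $\xi\notin K$.

Let $G$ be the interpretation of $G_0$ in the monster model $\K$. It is rigid by Lemma \ref{chain}. As it is torsion-free, Lemma \ref{key} shows that its only definable $dfg$ subgroup is $0$. Since $K$ is dense in $\Q_p$, the first coordinate maps $G_0$ onto $K$, and so maps $G$ onto $\K$. By Lemma \ref{notfsg}, applied with $B$ a large ball around $0$, the group $(\K,+)$ is not $fsg$. So $G$ is not $fsg$.
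\end{proof}

\subsection{A group with no infinite proper definable subgroup}

The group $G_\xi$ is still an extension of the additive group by a circle group. We now remove all infinite proper subgroups by adding a multiplicative coordinate.

In this section $\K$ is the monster model of the theory of $(\R_{alg},+,\times,<,P)$. It is non-valuational, and we take $\xi\in\Kh$ and $\lambda$ as in Section 2.2, with $D=P$. An element of $\Kh$ bounded in absolute value by an integer has a standard part in $\R$, and $\st(\xi)=\pi$. As $P$ is definable in the pair $(\Kh,\K)$, Fact \ref{fields}(ii) shows that every definable subset of $\K^n$ is the trace of a semialgebraic subset of $\Kh^n$. In particular the theory is weakly $o$-minimal, and so distal by Fact \ref{dp}.

\begin{Lemma}\label{interior}
A Zariski dense definable subset $Y$ of $\K^n$ has nonempty interior.
\end{Lemma}
\begin{proof}
Write $Y=Y'\cap\K^n$ with $Y'\sq\Kh^n$ semialgebraic. If $Y'$ has interior, then so does $Y$, by density. Otherwise a nonzero polynomial over $\Kh$ vanishes on $Y'$. Expanding its coefficients in a basis over $\K$, we obtain a nonzero polynomial over $\K$ vanishing on $Y$, a contradiction.
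\end{proof}

Let $A$ be the algebraic group $\Ga^2\times\Gm$, whose operation we write as $+$. For $u=(x,y,z)\in A(\K)$ put $\lambda(u)=y-\xi x$ and $z(u)=z$. Define
\[
X_n=\{u\in A(\K):|\lambda(u)|\leq n,\ 1/n\leq z(u)\leq n\},\qquad U=\bigcup_{1\leq n<\omega}X_n.
\]
Each $X_n$ is definable without parameters, and $U$ is a divisible subgroup of $A(\K)$. The map
\[
\sigma:U\to\R^2,\qquad\sigma(u)=(\st\lambda(u),\ \log\st z(u))
\]
is a homomorphism. A subset of $U$ lies in some $X_n$ exactly when its image under $\sigma$ is bounded. Let
\[
\Lambda=\{(m,n,2^m3^n):m,n\in\Z\}\leq U.
\]
The vectors $(-\pi,\log2)$ and $(1,\log3)$ are linearly independent, so $\sigma$ maps $\Lambda$ isomorphically onto a lattice in $\R^2$. Hence each $\Lambda\cap X_n$ is finite, and $U=X_r+\Lambda$ for some $r$.

Let $G$ be the set of those $u\in X_r$ which are lexicographically least in the finite set $(u+\Lambda)\cap X_r$. It is a set of representatives for $U/\Lambda$, and it is definable because $\Lambda\cap(X_r-X_r)$ is finite. Let $\oplus$ be the operation induced on $G$ by $U/\Lambda$. The difference $u+u'-(u\oplus u')$ always lies in the finite set
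\[
\Lambda_0=\Lambda\cap(X_r+X_r-X_r).
\]
So $(G,\oplus)$ is an infinite divisible commutative group, definable without parameters.

\begin{Lemma}\label{neither}
The group $G$ is rigid and is not $fsg$.
\end{Lemma}
\begin{proof}
Suppose that $g\in G$ fixes a global definable type $q$ on $G$, and let $\epsilon>0$. Both $\lambda$ and $z$ are bounded on $G$. As in Proposition \ref{plane}, $q$ contains a set $Y_\epsilon$ on which any two values of $\lambda$, and any two values of $z$, differ by less than $\epsilon$. Choose $u,u'\in Y_\epsilon$ with $g\oplus u=u'$. Then $g-\ell=u'-u$ for some $\ell\in\Lambda_0$, so
\[
|\lambda(g-\ell)|<\epsilon,\qquad |z(g-\ell)-1|<r\epsilon.
\]
Since $\Lambda_0$ is finite, one $\ell$ works for all $\epsilon$. Then $g=\ell\in\Lambda$, so $g$ is the identity of $G$.

Every element of $\K$ is the first coordinate of a point of $U$, and passing to the representative in $G$ changes this coordinate by an integer. So the first coordinate is unbounded on $G$. Any small subset of $G$ lies in a set $B=\{(x,y,z)\in G:|x|\leq b\}$. As $\Lambda_0$ is finite, the first coordinate is bounded on $B\ominus B$. So Lemma \ref{notfsg} applies.
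\end{proof}

\begin{Prop}\label{simple}
The only infinite definable subgroup of $G$ is $G$.
\end{Prop}
\begin{proof}
Let $H\leq G$ be infinite and definable. We regard $H$ as a subset of $X_r$, so that $\widetilde H=H+\Lambda$ is its preimage in $U$. Each $\widetilde H\cap X_n$ is covered by finitely many $\Lambda$-translates of $H$, and so is definable.

\begin{Claim}
There is a nontrivial connected algebraic subgroup $S$ of $A$, defined over $\K$, such that $H$ meets only finitely many cosets of $S$, and $\widetilde H$ contains a neighbourhood of the identity in $S(\K)$.
\end{Claim}
\begin{proof}
Let $d\geq1$ be the dimension of the Zariski closure of $H$ in $A$, and let $V_1,\dots,V_k$ be its irreducible components of dimension $d$. They are defined over $\K$, since their $\K$-points are Zariski dense. Let $S'$ be the stabilizer of $V_1$ in $A$, and $S$ its identity component. Then $\dim S\leq d$.

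For $h\in\widetilde H$, the set $h+H$ is covered by finitely many $\Lambda$-translates of $H$. Hence $h+V_1=\ell+V_j$ for some $\ell\in\Lambda$ and $j\leq k$. Two elements $h$ giving the same pair $(\ell,j)$ are congruent modulo $S'$. So $\widetilde H$ meets only countably many cosets of $S$. By saturation, the definable set $H$ meets only finitely many.

It follows that $\dim S=d$, and that $(H-h)\cap S$ is Zariski dense in $S$ for some $h\in H$. Every connected algebraic subgroup of $A$ over $\K$ is the product of a linear subspace of $\Ga^2$ with either the trivial group or $\Gm$. So $S$ is isomorphic over $\K$ to a Zariski open subset of affine $d$-space. By Lemma \ref{interior}, $(H-h)\cap S$ has interior in $S(\K)$. This set lies in the group $\widetilde H$, which proves the claim.
\end{proof}

Write $S=W\times S_1$, where $W\leq\Ga^2$ is a linear subspace and $S_1$ is trivial or $\Gm$.

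\begin{Claim}
$S\cap U\sq\widetilde H$.
\end{Claim}
\begin{proof}
Suppose that $E$ is a definable initial segment of $[0,1]$ which has a positive element, and that $t\in E$ implies $\min(2t,1)\in E$. Then $1\in E$, since otherwise $E\cup-E$ would be a nontrivial proper definable convex subgroup of $\K$.

Let $w\in W(\K)$ with $(w,1)\in U$, and put
\[
E=\{t\in[0,1]:(sw,1)\in\widetilde H\text{ for all }s\in[0,t]\}.
\]
This set is definable, because the points involved lie in a single $X_n$. It has a positive element by the previous claim. It satisfies the doubling condition because $\widetilde H$ is a group. So $(w,1)\in\widetilde H$.

If $S_1=\Gm$, apply the same argument to the points $(0,0,1+s)$. The doubling condition holds because each element of $[1,1+2t]$ is the square of an element of $[1,1+t]$. So $\widetilde H$ contains $(0,0,z)$ for all $z\in[1,2]$. These points and the points $(w,1)$ above generate $S\cap U$.
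\end{proof}

Thus each $s\in S\cap U$ can be written as $h+\ell$ with $h\in H$ and $\ell\in\Lambda$. Since $H$ meets finitely many cosets of $S$, the elements $\ell$ which occur lie in finitely many cosets of $\Lambda\cap S$. As $\sigma(H)$ is bounded,
\begin{equation}\label{bounded}
\sigma(S\cap U)\text{ lies within a bounded distance of }\sigma(\Lambda\cap S).
\end{equation}
If $W\neq0$, then $\lambda(W(\K))$ is dense in $\Kh$, so $\sigma(S\cap U)$ contains $\R\times\{0\}$. If $S_1=\Gm$, it contains $\{0\}\times\R$. As $S$ is nontrivial, (\ref{bounded}) gives a nonidentity element $(m,n,2^m3^n)$ of $\Lambda\cap S$. Here $(m,n)\neq(0,0)$ and $2^m3^n\neq1$, so both $W\neq0$ and $S_1=\Gm$.

Therefore $\sigma(S\cap U)=\R^2$, and by (\ref{bounded}) the group $\Lambda\cap S$ has rank $2$. Then $W$ contains two linearly independent integer vectors, so $S=A$. By the second claim $\widetilde H=U$, that is, $H=G$.
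\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) is Proposition \ref{simple}. Lemmas \ref{key} and \ref{neither} give (iii), and show that $G$ is neither $dfg$ nor $fsg$. If $F\leq G$ is finite, multiplication by $|F|$ induces a definable homomorphism from $G/F$ onto $G$, which gives (ii). Finally, in any finite series of definable subgroups ending in $G$, the last nontrivial factor is $G/F$ for some finite $F$.
\end{proof}

\subsection{The multiplicative group of a pure field}

Let $\Gamma=\bigoplus_{i<\omega}\Z$, where an element is positive if its first nonzero coordinate is positive. Its convex subgroups are
\[
\Delta_i=\{a: a_j=0\text{ for all }j<i\}\quad(i<\omega),\qquad\Delta_\infty=0.
\]
They are uniformly definable: if the first odd coordinate of $a$ is $a_i$, then $\Delta_{i+1}$ is the set of $x$ such that $[-2|x|,2|x|]$ is disjoint from $a+2\Gamma$. So the ordered set $I=\omega\cup\{\infty\}$ is interpretable in $\Gamma$.

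For an integer $n\geq0$ and $a\in\Gamma$, let $w_n(a)\in I$ be the least $i$ with $a_i\notin n\Z$, and let $c_n(a)$ be the class of this $a_i$ in $\Z/n\Z$. If $a\in n\Gamma$, put $w_n(a)=\infty$ and $c_n(a)=0$. The maps $w_n$ and the conditions $c_n(x)=k$, for $k\in\Z/n\Z$, are definable.

\begin{Fact}\label{QE}
(\cite{CH}) In $\Gamma$, every formula is equivalent to a Boolean combination of formulas
\[
\ell(x)>0,\qquad c_n(\ell(x))=k,\qquad\theta\big(w_{n_1}(\ell_1(x)),\dots,w_{n_s}(\ell_s(x))\big),
\]
where $\ell,\ell_1,\dots,\ell_s$ are linear forms over $\Z$ and $\theta$ is a formula of $(I,<)$.
\end{Fact}
\noindent{\em Explanation.} This is the elimination of main sort quantifiers in the language $L_{syn}$ of \cite{CH}, specialized to $\Gamma$. The auxiliary sorts, with their predicates, are definable in $(I,<)$. The canonical maps to these sorts are given by the $w_n$, up to a shift by one. The remaining predicates on the main sort, other than the order, are Boolean combinations of conditions $c_n(x)=k$.

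\medskip
A general distality criterion for ordered abelian groups is given by Okura \cite{Ok}. We prove the case we need directly, following the treatment of indiscernible sequences in valued fields in \cite{ACGZ}.

\begin{Lemma}\label{Gamma}
The ordered group $\Gamma$ is distal.
\end{Lemma}
\begin{proof}
Work in the monster model. Let $(a_i)_{i\in\Q}$ be an indiscernible sequence of tuples, with $(a_i)_{i\neq0}$ indiscernible over $b$. Let $J=\Q\cap(-1,1)$. It is enough to show that each formula listed in Fact \ref{QE} has constant truth value at $(a_i,b)$ for $i\in J$.

The value of a linear form at $(a_i,b)$ can be written as $\beta-\alpha_i$, where $\beta$ is a linear form in $b$ and $\alpha_i$ is a fixed linear form in $a_i$. The sequence $(\alpha_i)$ is monotone, and the sign of $\beta-\alpha_i$ is constant for $i\neq0$. So it is constant for all $i$.

Fix $n$, and write $w=w_n$. Write $x\sim x'$ if $w(x)=w(x')$ and $x,x'$ satisfy the same conditions $c_n(\cdot)=k$. The map $w$ satisfies the ultrametric inequality, and $x+y\sim x$ whenever $w(y)>w(x)$ or $w(y)=\infty$.

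\begin{Claim}
There is $j\in\{-1,1\}$ such that one of the following holds:
\[
\text{(a) }\ \beta-\alpha_i\sim\alpha_j-\alpha_i\text{ for all }i\in J;\qquad
\text{(b) }\ \beta-\alpha_i\sim\beta-\alpha_j\text{ for all }i\in J.
\]
\end{Claim}
\begin{proof}
Put $\gamma_{ij}=w(\alpha_j-\alpha_i)$ for $i<j$. The order relation between $\gamma_{ij}$ and $\gamma_{jk}$ is the same for all $i<j<k$.

Suppose that $\gamma_{ij}<\gamma_{jk}$. Then $\gamma_{ij}=\gamma_i$ depends only on $i$, and increases strictly with $i$. The inequality $w(\beta-\alpha_j)>\gamma_{ij}$ holds for all nonzero $i<j$ or for none. In the first case $w(\beta-\alpha_1)>\gamma_i$ for all $i\in J$, including $i=0$ since $\gamma_0<\gamma_{1/2}$. This gives (a) with $j=1$. In the second case $w(\beta-\alpha_1)\leq\gamma_{-1}<\gamma_i$ for all $i\in J$, which gives (b) with $j=1$. If $\gamma_{ij}>\gamma_{jk}$, reverse the order of $\Q$ and argue in the same way.

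In the remaining case all the $\gamma_{ij}$ are equal to some $\gamma$. If $\gamma=\infty$, then (b) holds. Suppose $\gamma<\infty$. The elements $\alpha_i-\alpha_1$ have distinct images in the group $R=\{w\geq\gamma\}/\{w>\gamma\}$. For $n\geq1$ this group has order $n$. So $n=0$, and $R$ is a $\Z$-group. If $w(\beta-\alpha_1)<\gamma$, then (b) holds. Otherwise the images $r_i$ of $\beta-\alpha_i$ in $R$ form a strictly monotone sequence. Since $\gamma=w(\alpha_3-\alpha_2)$, for each integer $k$ the statement $r_i=k$ has the same truth value for all nonzero $i<2$. It is therefore false for all of them. As $r_{-1}$ and $r_1$ have the same sign and $r_0$ lies between them, $r_0$ is not an integer either. So for $i\in J\cup\{1\}$ we have $w(\beta-\alpha_i)=\gamma$, and no condition $c_0(\beta-\alpha_i)=k$ holds. This gives (b).
\end{proof}

The claim and the indiscernibility of $(a_i)$ settle the formulas $c_n(\ell(x))=k$. By the claim, a formula of the third kind, evaluated at $(a_i,b)$ with $i\in J$, becomes $\theta(u_i,e)$. Here $u_i$ lists the values of kind (a), which are fixed definable functions of $(a_{-1},a_i,a_1)$. The tuple $e$ lists the values of kind (b), which are definable from $a_{-1},a_1,b$. So $(u_i)_{i\in J}$ is indiscernible, and $(u_i)_{i\in J\setminus\{0\}}$ is indiscernible over $e$. The order $(I,<)$ is distal by Fact \ref{dp}, so the truth value of $\theta(u_i,e)$ is constant on $J$.
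\end{proof}

From now on $\Gamma^*$ and $\Delta_1^*$ denote the interpretations of $\Gamma$ and $\Delta_1$ in the monster model.

\begin{Lemma}\label{large}
Let $B$ be a definable subgroup of $\Gamma^*$ not contained in $\Delta_1^*$. Then $B\supseteq n\Delta_1^*$ for some $n\geq1$.
\end{Lemma}
\begin{proof}
Let $B$ be defined over a small $M\prec\Gamma^*$. The image of $B$ in the torsion-free group $\Gamma^*/\Delta_1^*$ is infinite, so by saturation there is $a\in B\setminus(M+\Delta_1^*)$. Since $M$ is an elementary substructure, $\Gamma^*/(M+\Delta_1^*)$ is torsion-free.

The group $D=\bigcap_{n\geq1}n\Delta_1^*$ is divisible. So for any $d\in D$ there is a homomorphism $f:\Gamma^*\to D$ which vanishes on $M+\Delta_1^*$ and sends $a$ to $d$. The map $x\mapsto x+f(x)$ is a group automorphism, with inverse $x\mapsto x-f(x)$. It preserves the order, as it is the identity on $\Delta_1^*$ and on $\Gamma^*/\Delta_1^*$. It fixes $M$ pointwise, so it preserves $B$. Hence $a+d\in B$, and $d\in B$. Thus $D\sq B$, and the lemma follows by compactness.
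\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $K=\R((t^\Gamma))$, with its natural henselian valuation $v$. By Lemma \ref{Gamma} and Fact \ref{valued}(i), $(K,v)$ is distal. To see that the pure field is distal, we check that $v$ is definable in it.

Let $Y=\{y:1-y^2\text{ is a square}\}$. Then $v(y)>0$ implies $y\in Y$, and $y\in Y$ implies $v(y)\geq0$. Let $Y'$ be the set of $y\in Y$ such that neither $y$ nor $-y$ is a square. So $Y'$ consists of the nonzero $y$ with $v(y)>0$ and $v(y)\notin2\Gamma$. There are arbitrarily small positive elements of $\Gamma\setminus2\Gamma$. Hence $v(x)\geq0$ if and only if $x^2Y'\sq Y$.

Now let $\K$ be the monster model, and suppose that $H\leq\K^\times$ is a definable $dfg$ subgroup with $\K^\times/H$ an $fsg$ group. By Fact \ref{valued}(ii), $v(H)$ is definable in the ordered group $\Gamma^*$. It is not contained in $\Delta_1^*$, since otherwise $\K^\times/H$ would map onto the nontrivial ordered group $\Gamma^*/\Delta_1^*$, contrary to Lemma \ref{notfsg}. By Lemma \ref{large}, $v(H)\supseteq n\Delta_1^*$ for some $n\geq1$.

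Choose a prime $p$ not dividing $n$. The image of $H$ in $C=\Gamma^*/p\Gamma^*$ contains the image of $\Delta_1^*$, so it is infinite. On the other hand, the groups $(\Delta_i+p\Gamma)/p\Gamma$, for $i<\omega$, form a definable chain in $\Gamma/p\Gamma$ with successive indices $p$ and trivial intersection. So $C$ is rigid by Lemma \ref{chain}. This contradicts Lemma \ref{key}.
\end{proof}

\subsection{A theory with definable choice}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Let $\mathcal Z=(\Z^*,+,<,P_1,P_2,\dots)$ be a nonprincipal ultraproduct of the structures
\[
(\Z,+,<,n\Z,n^2\Z,\dots),\qquad n\geq2.
\]
Thus $P_k=N^k\Z^*$ for an infinite $N\in\Z^*$. In every model of its theory, a nonempty definable set of nonnegative elements has a least element. Choosing an element of least absolute value, nonnegative when possible, one coordinate at a time, gives definable choice.

Let $\mathcal Z_k$ be the reduct to $+,<,P_1,\dots,P_k$. Each element has a unique expansion
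\[
d_0+d_1N+\dots+d_kN^k,\qquad 0\leq d_j<N\text{ for }j<k,
\]
whose terms are definable functions of that element in $\mathcal Z_k$. Conversely, addition with carries, the order and $P_1,\dots,P_k$ can be defined from the digits. So $\mathcal Z_k$ is bi-interpretable with the disjoint union of $(\Z^*,+,<)$ and $k$ copies of $([0,N),<,+\bmod N)$. Each component is linearly ordered and dp-minimal, being definable on a subset of the line in Presburger arithmetic. So each is distal by Fact \ref{dp}. A type in the disjoint union is determined by its restrictions to the components, so $\mathcal Z_k$ is distal. As each formula belongs to some $\mathcal Z_k$, the structure $\mathcal Z$ is distal.

Let $G$ be the additive group of the monster model. It is not $fsg$ by Lemma \ref{notfsg}, so it remains to show that no nonzero definable subgroup $H$ is $dfg$. Choose $k$ such that $H$ is definable in the language of $\mathcal Z_k$. Any two nonzero subgroups of $\Z$ have nonzero intersection, so $H\cap P_k\neq0$ by transfer. By the description above, $H\cap P_k$ is definable in the pure $\Z$-group $P_k$. It therefore contains $mP_k$ for some integer $m\geq1$. Hence $H$ has infinite image in $C=G/P_{k+1}$.

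Identify $C$ with the interval $[0,N^{k+1})$. If $q$ is a global definable type on this interval, there is a least $a$ such that $q$ contains $x\leq a$, and then $q$ contains $x=a$. So all definable types on $C$ are realized, and $C$ is rigid. By Lemma \ref{key}, $H$ is not $dfg$.
\end{proof}

Thus neither dp-minimality nor definable Skolem functions is enough, together with distality, for a positive answer to Question \ref{Q}. We do not know whether the two hypotheses together are enough.

\begin{thebibliography}{99}

\bibitem{ACGZ} M. Aschenbrenner, A. Chernikov, A. Gehret and M. Ziegler, Distality in valued fields and related structures, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{BK} G. Boxall and C. Kestner, Theories with distal Shelah expansions, \emph{J. Symbolic Logic} 88 (2023).

\bibitem{CS} A. Chernikov and P. Simon, Definably amenable NIP groups, \emph{J. Amer. Math. Soc.} 31 (2018).

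\bibitem{CH} R. Cluckers and I. Halupczok, Quantifier elimination in ordered abelian groups, \emph{Confluentes Math.} 3 (2011).

\bibitem{CP} A. Conversano and A. Pillay, Connected components of definable groups and $o$-minimality I, \emph{Adv. Math.} 231 (2012).

\bibitem{DGL} A. Dolich, J. Goodrick and D. Lippel, Dp-minimality: basic facts and examples, \emph{Notre Dame J. Form. Log.} 52 (2011).

\bibitem{vdD} L. van den Dries, Dense pairs of o-minimal structures, \emph{Fund. Math.} 157 (1998).

\bibitem{vdD2} L. van den Dries, Lectures on the model theory of valued fields, in \emph{Model Theory in Algebra, Analysis and Arithmetic}, Lecture Notes in Math. 2111, Springer, 2014.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, Groups, measures, and the NIP, \emph{J. Amer. Math. Soc.} 21 (2008).

\bibitem{JY} W. Johnson and N. Yao, Abelian groups definable in $p$-adically closed fields, arXiv:2206.14364.

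\bibitem{MMS} D. Macpherson, D. Marker and C. Steinhorn, Weakly o-minimal structures and real closed fields, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{Ok} K. Okura, Distality in ordered abelian groups, preprint.

\bibitem{OU} A. Onshuus and A. Usvyatsov, On dp-minimality, strong dependence and weight, \emph{J. Symbolic Logic} 76 (2011).

\bibitem{PS} Y. Peterzil and C. Steinhorn, Definable compactness and definable subgroups of o-minimal groups, \emph{J. London Math. Soc.} 59 (1999).

\bibitem{PY16} A. Pillay and N. Yao, On minimal flows, definably amenable groups, and o-minimality, \emph{Adv. Math.} 290 (2016).

\bibitem{PY} A. Pillay and N. Yao, On groups with definable $f$-generics definable in $p$-adically closed fields, \emph{J. Symbolic Logic} 88 (2023).

\bibitem{PYZ} A. Pillay, N. Yao and Z. Zhang, On groups definable in $p$-adically closed fields, arXiv:2601.20565.

\bibitem{Sc} D. Scott, On completing ordered fields, in \emph{Applications of Model Theory to Algebra, Analysis, and Probability}, Holt, Rinehart and Winston, 1969.

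\bibitem{Si11} P. Simon, On dp-minimal ordered structures, \emph{J. Symbolic Logic} 76 (2011).

\bibitem{Si13} P. Simon, Distal and non-distal NIP theories, \emph{Ann. Pure Appl. Logic} 164 (2013).

\bibitem{Guide} P. Simon, \emph{A Guide to NIP Theories}, Cambridge University Press, 2015.

\bibitem{Zh} Z. Zhang, On the uniformity of definably amenable radicals and dfg-fsg decompositions in $p$-adically closed fields, arXiv:2611.29554.

\end{thebibliography}
\end{document}
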